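\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}
\title{Velocity, Number and Stability of Fronts in a Real Ginzburg-Landau Equation Coupled to a Mean Field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In binary-mixture convection a slow concentration mode can make the velocity of a front a multivalued function of the Rayleigh number. Earlier velocity laws for this effect are formal, diverge at zero velocity, and hold only near the Maxwell point. For weak coupling we prove a closed-form law that holds at all velocities throughout the bistable range. We show that there are never more than three fronts, and we find the threshold for hysteresis. Near and above the Maxwell point the slow and the fast front are stable and the middle one is unstable. Below it this rule fails: the slow front can undergo a Hopf bifurcation to an oscillating front.
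\end{abstract}

\section{Introduction}

Mass diffuses slowly in liquid mixtures. Traveling convection rolls therefore build up a large-scale concentration field, which acts back on their growth rate [Barten {\it et al.}, 1991]. A minimal model couples the wave amplitude $A$ to a concentration mode $C$ [Riecke, 1992]. For real $A$ and without dispersion it reads
\begin{align}
\partial_tA+s\partial_xA&=\partial_x^2A+f(A)+CA,\qquad f(A)=-A+cA^3-A^5,\label{A}\\
\partial_tC&=\delta\partial_x^2C-\alpha C+h\partial_xA^2.\label{C}
\end{align}
Here $s$ is the group velocity, $c$ measures the Rayleigh number, and $\alpha,\delta>0$. For $c>2$ conduction, $A=0$, coexists with convection, $A^2=U\equiv(c+\sqrt{c^2-4})/2$. The two states have equal potential at the Maxwell point $c_c=4/\sqrt3$.

Two analyses of single fronts in this model are available. 1) For small $c-c_c$, an expansion in the inverse front velocity $v^{-1}$ gives
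\begin{equation}
s=v+\sqrt3\Big(c-c_c+\frac h{|v|}\Big)+\frac{2\sqrt3\,\delta h}{3v^2}-\frac{\sqrt3\,\alpha h}{v^2}\label{old}
\end{equation}
[Herrero \& Riecke, 1994; there $h/v$ is printed for $h/|v|$]. This suggests hysteresis, but outside the range in which the expansion is valid. 2) A formal narrow-front limit gives (\ref{old}) without its last two terms [Herrero \& Riecke, 1995]. That law has a saddle-node, but it is still singular at $v=0$. Simulations in the same paper show that diffusion joins its branches into an S-shaped curve, which straightens as $\delta$ grows or $h$ decreases. The authors expected the outer branches to be stable and the middle branch to be unstable.

Multiple front velocities also occur in activator-inhibitor systems [Hagberg \& Meron, 1994]. Rigorous results, including oscillating fronts, are known for Allen-Cahn equations weakly coupled to linear large-scale fields [Chirilus-Bruckner {\it et al.}, 2015, 2019, 2024]. As in those works, we reduce the problem to one equation for the velocity and one for the eigenvalues. There, however, the front is sharp on the scale of the other fields. Here $C$ is generated by a gradient and varies across the front, so the whole profile enters.

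We obtain the velocity law for all $v$ and all $c>2$ with an error bound (Theorem~1), and the exact number of fronts (Theorem~2). We prove the expected stability properties near and above $c_c$ (Theorem~3) and show that they fail below $c_c$ (Theorem~4). All results assume weak coupling, in a sense that includes the hysteretic regime. Throughout, $c$ lies in a fixed compact subset of $(2,\infty)$.

The counting arguments use two standard facts [Karlin, 1968, Chs.~2 and 5]; see [Yu, 2011] for a related use of the first.
\begin{itemize}
\item[(T1)] Integration against a totally positive kernel does not increase the number of sign changes. If the number is preserved, so is the order of the signs. The kernels $e^{xy}$ and $\operatorname{sech}^2(x-y)$ are totally positive.
\item[(T2)] Let $Q(v,x)$ be $C^4$, with $d_n=\det[\partial_v^i\partial_x^jQ]_{0\le i,j<n}>0$ for $n=1,2,3$. Then any three functions $Q(v_i,\cdot)$ form a Chebyshev system. Repeated $v_i$ are allowed if one takes successive $v$-derivatives.
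\end{itemize}

\section{Front Solutions}

By a \emph{front} we mean a bounded solution depending on $x-vt$ with $A>0$, $A(-\infty)=0$ and $A(\infty)=\sqrt U$, for which $A^2$ takes the intermediate value $c/2$ only once. The last condition excludes bound states of several fronts. Translates are identified. With $w=s-v$ a front solves
\begin{equation}
A''-wA'+f(A)+CA=0,\qquad C=hG'*A^2,\label{tw}
\end{equation}
where $G$ is the Green's function of $\alpha-v\partial_x-\delta\partial_x^2$,
\[
G(x)=\frac1Re^{-(vx+R|x|)/2\delta}=\int_0^\infty e^{-\alpha\tau}H_\tau(x+v\tau)\,d\tau,\qquad R=\sqrt{v^2+4\alpha\delta},
\]
and $H_\tau(x)=(4\pi\delta\tau)^{-1/2}e^{-x^2/4\delta\tau}$.

For $h=0$ there is the well-known exact front
\[
A_0^2=\frac U2(1+\tanh kx),\qquad k=\frac U{\sqrt3},\qquad w=w_0\equiv k-\frac1k .
\]
Set
\[
a=\frac{w_0}{2k}=\frac12\Big(1-\frac3{U^2}\Big)\in\big(-1,\tfrac12\big),\qquad \kappa=\frac{2\sqrt3}{1+a}.
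\]
The parameter $a$ has the sign of $c-c_c$. We need three probability densities,
\[
\phi=\frac{(A_0^2)'}U=\frac k2\operatorname{sech}^2kx,\qquad
\psi=\frac{\sin\pi a}{\pi a}e^{-w_0x}\phi,\qquad
\varrho(x)=\int\psi(y)\phi(x+y)\,dy .
\]
The first is the source of $C$, the second is the sensitivity of the front to $C$, and the third is their overlap. With $\varrho_\tau=H_\tau*\varrho$ define
\begin{equation}
F(v)=\langle\psi,G*\phi\rangle=\int\varrho(x)G(-x)\,dx=\int_0^\infty e^{-\alpha\tau}\varrho_\tau(v\tau)\,d\tau.\label{F}
\end{equation}

\begin{theorem}
There is $\eta_0>0$, independent of $\alpha$ and $\delta$, with the following property. If $|h|\le\eta_0R$, a front with velocity $v$ exists for exactly one value $s=S(v)$, and it is unique. The function $S$ is smooth, and
\begin{equation}
S(v)=v+w_0+\kappa hF(v)+r(v),\qquad \partial_v^jr=O(h^2R^{-2-j}),\quad 0\le j\le3,\label{law}
\end{equation}
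uniformly in $v,\alpha,\delta$. In terms of the digamma function $\Psi$,
\begin{align}
F(v)&=\frac1R\left[\ell_a\Big(\frac{R-v}{4k\delta}\Big)+\ell_{-a}\Big(\frac{R+v}{4k\delta}\Big)\right],\label{closed}\\
\ell_a(\mu)&=\frac{1+a}2-\mu+\mu(\mu-a)\,\frac{\Psi(1+\mu)-\Psi(1+\mu-a)}a .\nonumber
\end{align}
At $a=0$ the last quotient is $\Psi'(1+\mu)$.
\end{theorem}

\begin{proof}
\emph{Existence.} Treat $\Gamma=hG'$ in (\ref{tw}) as a parameter in the space of $L^1$ functions of mean zero. Write $A=A_0+B$ with $B(0)=0$ and $B\in C_0^2$, where the subscript means that $B,B',B''$ vanish at infinity. Equation (\ref{tw}) is then a polynomial equation in $(B,w,\Gamma)$ with values in $C_0$.

The operator $L_0=\partial_x^2-w_0\partial_x+f'(A_0)$ is Fredholm of index zero, since $f'(0)$ and $f'(\sqrt U)$ are negative. Its null vector is $A_0'$. Its adjoint null vector is $\chi\propto e^{-w_0x}A_0'$, which we normalize by $\langle\chi,A_0'\rangle=1$. The substitution $p=A_0^2/U$ gives the beta integral
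\[
\int e^{-w_0x}A_0'^2\,dx=\frac{kU}2\int_0^1p^{-a}(1-p)^{1+a}dp=\frac{kU}4(1+a)\frac{\pi a}{\sin\pi a},
\]
so that $A_0\chi=\kappa\psi/U$.

The linearization $(B,\omega)\mapsto L_0B-\omega A_0'$ is thus invertible. The implicit function theorem gives a locally unique solution $(B,w)$, analytic in $\Gamma$. The linear part of $w-w_0$ is $\langle\chi,A_0\,\Gamma*A_0^2\rangle=\kappa hF$.

The two decay rates $p_\pm=(R\pm v)/2\delta$ of $G$ satisfy $\partial_vp_\pm=\pm p_\pm/R$. Hence $\|G'\|_1=2/R$ and $\|\partial_v^jG'\|_1=O(R^{-1-j})$, with absolute constants. The chain rule now gives (\ref{law}). The solution is $C^1$-close to $A_0$, and it is positive in the left tail by the maximum principle. It is therefore a front.

\emph{Uniqueness.} It suffices to show that along any sequence of fronts with $h/R\to0$ and $c$ convergent, $w\to w_0$ and, after translation, $A-A_0\to0$ uniformly. The derivatives then converge by (\ref{tw}), and local uniqueness applies.

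We have $C_m\equiv\sup|C|\le2|h|R^{-1}\sup A^2$. Evaluating (\ref{tw}) at a maximum of $A$ gives $\sup A^2\le c+2|h|/R$, so $C_m\to0$. The nonlinearities $f_\pm(A)=f(A)\pm C_mA$ are bistable. Their upper zeros satisfy $A_\pm\to\sqrt U$, and their fronts have $w_\pm\to w_0$. The maximum principle gives $A\le A_+$.

Now $A$ is a stationary subsolution of $u_t=u''-wu'+f_+(u)$. The solution starting from $A$ stays above $A$ and converges to a front of velocity $w-w_+$ [Fife \& McLeod, 1977]. Hence $w\le w_+$. The supersolution $\min(A,A_-)$ for $f_-$ gives $w\ge w_-$ in the same way.

Translate so that $A$ first reaches a fixed small value at $x=0$. Every local limit lies on the unstable manifold of $A=0$ for the uncoupled equation, so it is a translate of $A_0$. The convergence extends to the tails. On the left, $A$ is small and (\ref{tw}) forbids a local maximum. On the right, $c/2<A^2\le A_+^2$, and (\ref{tw}) forbids a local minimum below $\sqrt U-o(1)$.

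\emph{Closed form.} For imaginary $\mu$ we have $\int e^{-2k\mu x}\phi\,dx=\pi\mu/\sin\pi\mu$. Therefore
\[
\int e^{-2k\mu x}\varrho\,dx=\frac{\pi\mu(\mu-a)\sin\pi a}{a\sin\pi\mu\,\sin\pi(\mu-a)}=\ell_a(\mu)+\ell_{-a}(-\mu),
\]
where the second equality follows from $\Psi(1+z)-\Psi(1-z)=1/z-\pi\cot\pi z$. The functions $\ell_{\pm a}$ are analytic in $\Real\mu\ge0$. They vanish at infinity there, because $\Psi(1+z)=\ln z+1/(2z)-1/(12z^2)+O(z^{-4})$. Split the integral at $x=0$ and apply Liouville's theorem. This gives $\int_0^\infty e^{-2k\mu x}\varrho(\pm x)\,dx=\ell_{\pm a}(\mu)$, and (\ref{closed}) follows from (\ref{F}).
\end{proof}

The law (\ref{law}) is regular at $v=0$. It contains the earlier result: near $c_c$ one has $w_0\approx\sqrt3(c-c_c)$, while $\ell_0\approx\frac12-\mu$ for small $\mu$ and $\ell_0\approx1/(6\mu)$ for large $\mu$. Inserting these for large $|v|$ reproduces (\ref{old}). The proof also gives $\partial_cS=dw_0/dc+O(h/R)>0$. Raising the Rayleigh number therefore acts like lowering $s$.

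\section{Number of Fronts}

From now on $h>0$, as in the convection problem. We let $\alpha$ and $\delta$ share a scale $\eps$, which represents slow relaxation of $C$. With $\alpha_0,\delta_0>0$ fixed, put
\[
\alpha=\eps\alpha_0,\quad\delta=\eps\delta_0,\quad v=\eps\nu,\qquad \eta=\frac h\eps,\quad\gamma=\frac{\kappa h}{\eps^2}.
\]
Then $F=F_0(\nu)/\eps$ and $R=\eps R_0(\nu)$, where $F_0$ and $R_0$ are formed with $\alpha_0,\delta_0,\nu$. For small $\eta$, Theorem~1 covers all velocities, and the fronts correspond exactly to the roots of $S(v)=s$. Their number is controlled by the shape of $F$.

\begin{lemma}
For all $\alpha,\delta>0$, $F''$ has exactly two zeros, both simple. Moreover $R^3F''\to1\pm a$ as $v\to\pm\infty$.
\end{lemma}

\begin{proof}
By (\ref{F}), $F''=\int\varrho''(x)Q(v,x)\,dx$, where
\[
Q=\partial_\alpha^2G(-x)=\frac{4\delta^2}{R^5}D(z)e^{vX-z},\qquad X=\frac x{2\delta},\quad z=R|X|,\quad D=z^2+3z+3 .
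\]
As $v\to\pm\infty$, $R^3Q$ tends to $x^2$ on $\pm x>0$ and to zero elsewhere, and it is $O(1+x^2)$. The stated limits follow from $\int_0^\infty x^2\varrho''(\pm x)\,dx=2\ell_{\pm a}(0)$. Since $F>0$ and $F(\pm\infty)=0$, $F''$ changes sign at least twice.

Next we verify (T2) in the variables $(v,X)$. The kernel is $C^4$, because $D(z)e^{-z}=3-z^2/2+z^4/8+O(z^5)$. By the symmetry $(v,X)\to(-v,-X)$ we may take $X\ge0$. Put
\[
\sigma=\frac vR\in(-1,1),\qquad q=\frac{3(z+1)(z+3)}{D^2},\qquad q_1=-q'=\frac{6(z^3+6z^2+9z+3)}{D^3}.
\]
Then
\[
(zq_1)'=\frac{6(9+36z+12z^2-24z^3-15z^4-2z^5)}{D^4}.
\]
Comparison of coefficients gives $0<q_1<q\le1$ and $(zq_1)'<1$. Multiplying out gives the identities
\begin{equation}
6q^2-2q_1-(zq_1)'=\frac{36}{D^2},\qquad 2q^3-q(zq_1)'-zq_1^2=\frac{36}{D^3}.\label{ids}
\end{equation}
Using $\partial_vz=\sigma X$ and $\partial_v\sigma=(1-\sigma^2)/R$, we find
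\[
Y\equiv\partial_v\partial_X\ln Q=1-\sigma+\sigma q>0,
\]
so $d_2=Q^2Y>0$. Sylvester's identity $d_1d_3=d_2^2\,\partial_v\partial_X\ln d_2$ then gives $d_3=Q^3W$, with
\[
W=2Y^3-\sigma^2Y(zq_1)'-\sigma^3zq_1^2-(1-\sigma^2)q_1 .
\]
If $\sigma<0$, then $Y\ge1$ and $W>2Y^3-Y>0$. If $\sigma\ge0$, expand $W$ as a cubic form in $\sigma$ and $1-\sigma$. By (\ref{ids}),
\[
W=(2-q_1)(1-\sigma)^3+(6q-3q_1)(1-\sigma)^2\sigma+\frac{36}{D^2}(1-\sigma)\sigma^2+\frac{36}{D^3}\sigma^3>0 .
\]

Finally, $\psi''/\psi$ is quadratic in $\tanh kx$. By (T1), $\varrho''$ changes sign at most twice, and hence exactly twice. Suppose that $F''$ had three zeros, counted with multiplicity. Then $\varrho''$ would be orthogonal to a Chebyshev system of three functions. Some combination of these changes sign exactly where $\varrho''$ does, which is a contradiction.
\end{proof}

\begin{theorem}
Let $\gamma_*=-1/\min_\nu F_0'(\nu)$. There are $\eta_1,b>0$ such that the following holds for all $\eps>0$ and $\eta\le\eta_1$. For every $s$ there are at least one and at most three fronts. If $\gamma<\gamma_*(1-b\eta)$, there is exactly one. If $\gamma>\gamma_*(1+b\eta)$, then $S'$ has exactly two zeros $v_-<v_+$ and is negative between them. In that case there are three fronts for $S(v_+)<s<S(v_-)$, two at the endpoints, and one otherwise.
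\end{theorem}

\begin{proof}
By (\ref{law}),
\[
S'=1+\gamma\,[F_0'+O(\eta R_0^{-3})],\qquad \eps S''=\gamma\,[F_0''+O(\eta R_0^{-4})],
\]
and the last error term has $\nu$-derivative $O(\eta)$. Lemma~1 controls $F_0''$ both on bounded intervals and at infinity. For small $\eta$, $S''$ therefore has exactly two simple zeros, with signs $+,-,+$. Thus $S'$ rises from $1$, falls to a single minimum $1-\gamma[1/\gamma_*+O(\eta)]$, and returns to $1$. Since $S(\pm\infty)=\pm\infty$, all claims follow.
\end{proof}

The S-shape thus appears at $h\approx\gamma_*\eps^2/\kappa$. At this threshold $\eta=O(\eps)$, so for small $\eps$ it lies well inside the range of the theorem. When $\alpha_0\ll\delta_0$, (\ref{closed}) reduces to $F\approx1/R$ on the relevant scale, and the threshold becomes
\[
h\approx3(1+a)\,\alpha\delta .
\]
This agrees with the numerically observed loss of hysteresis for larger $\delta$ or smaller $h$. Following the earlier work, we call the branches $v<v_-$ and $v>v_+$ slow and fast.

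\section{Stability of Fronts}

We call a front \emph{stable} if every solution that starts close to it in $H^1\times H^1$ converges exponentially to one of its translates. The linearization is sectorial, and the nonlinear terms are smooth from $H^1\times H^1$ to $L^2\times L^2$. Stability therefore follows if $0$ is a simple eigenvalue and the remaining spectrum has real part below a negative constant [Henry, 1981, \S\S5.1, 5.4].

\begin{theorem}
For every $\bar\gamma$ there is $\eps_0>0$ such that, for $\eps\le\eps_0$, $0<\gamma\le\bar\gamma$ and all $v$:
\begin{itemize}
\item[(i)] if $S'(v)<0$, the front has a positive real eigenvalue;
\item[(ii)] if $S'(v)>0$, and either $c\ge c_c-\eps_0$ or $v\ge0$, the front is stable.
\end{itemize}
\end{theorem}

The restriction in (ii) cannot be dropped.

\begin{theorem}
Let $2<c<c_c$. For each sufficiently large $\gamma$ and all sufficiently small $\eps$ there is a velocity $v_H<0$ on the slow branch, with $S'(v_H)>0$, at which a simple pair of eigenvalues $\pm i\omega_H$ crosses the imaginary axis transversally. Fronts with $v$ slightly above $v_H$ are unstable. At $v_H$ a branch of fronts bifurcates that are time-periodic in a moving frame. As $\eps\to0$ and then $\gamma\to\infty$,
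\[
\omega_H^2\sim\kappa h\,|\varrho'(0)| .
\]
\end{theorem}

We first reduce the spectrum to the zeros of a scalar function, then determine the shape of its kernel, and then locate the zeros.

\subsection{The characteristic function}

In this section $H_\tau$, $\varrho_\tau$ and $G$ are formed with $\alpha_0,\delta_0,\nu$. Define
\begin{equation}
K(\tau)=e^{-\alpha_0\tau}\varrho_\tau'(\nu\tau),\qquad
\Delta(\Lambda)=1+\gamma\int_0^\infty K(\tau)\frac{1-e^{-\Lambda\tau}}\Lambda\,d\tau .\label{Delta}
\end{equation}
The kernel $K$ and all its derivatives decay like $e^{-\alpha_0\tau}$. By (\ref{F}), $\Delta(0)=1+\gamma F_0'(\nu)$.

\begin{lemma}
Let $\gamma\le\bar\gamma$ and let $\eps$ be small. In $\Real\lambda\ge-\alpha/4$ the spectrum of the front consists, with multiplicities, of the zeros of $\lambda E(\lambda)$. Here $E$ is analytic, real on the real axis, and satisfies
\[
E(\eps\Lambda)=\Delta(\Lambda)+O\Big(\frac\eps{1+|\Lambda|}\Big),\qquad E(0)=(1+O(\eps))\,S'(v),
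\]
uniformly in $\nu$. The first estimate may be differentiated in $\nu$.
\end{lemma}

\begin{proof}
Now $\eta=O(\eps)$. By Young's inequality $\Gamma*A_0^2$ is $O(\eta)$ in $L^2$. The construction in Theorem~1 can therefore be repeated in $H^2$. It shows that $A-A_0\in H^2$ depends smoothly on $v$, and (\ref{tw}) gives $A'\in H^2$.

For $\Real\lambda\ge-\alpha/2$ let $T_\lambda=(\lambda+\alpha-v\partial_x-\delta\partial_x^2)^{-1}$. Eliminating the perturbation of $C$ leaves the operator
\[
\mathcal N(\lambda)=L_0-\lambda+\mathcal B(\lambda),\qquad
\mathcal B=-(w-w_0)\partial_x+f'(A)-f'(A_0)+C+2hAT_\lambda\partial_xA,
\]
where the last term is a composition of operators. The Fourier transform gives $\|T_\lambda\partial_x\|_{L^2\to L^2}\le(2\alpha\delta)^{-1/2}$. Hence $\mathcal B=O(\eta)$ from $H^1$ to $L^2$, uniformly in $\lambda$ and $v$.

The operator $L_0$ has the simple eigenvalue $0$ and a spectral gap [Henry, 1981, \S5.4]. On the complement $\{\langle\chi,\cdot\rangle=0\}$, $(L_0-\lambda)^{-1}$ is thus uniformly bounded from $L^2$ to $H^1$ in our half-plane. A Neumann series gives a unique $e(\lambda)=A_0'+O(\eta)$ with
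\[
\langle\chi,e\rangle=1,\qquad \mathcal Ne=m(\lambda)A_0',\qquad m=-\lambda+\langle\chi,\mathcal Be\rangle .
\]
The function $m$ is the Schur complement of an invertible block. Its zeros therefore give the spectrum, with multiplicities. Since $A_0\chi=\kappa\psi/U$ and $2A_0A_0'=U\phi$,
\[
m(\lambda)=-\lambda+\beta+\kappa h\langle\psi,T_\lambda\phi'\rangle+\tilde r(\lambda),\qquad
\kappa h\langle\psi,T_{\eps\Lambda}\phi'\rangle=\eps\gamma\int_0^\infty e^{-\Lambda\tau}K\,d\tau,
\]
where $\beta$ is independent of $\lambda$ and $\tilde r=O(\eta^2)$.

Translation invariance gives $\mathcal N(0)A'=0$, so $m(0)=0$. Put $E=-m/\lambda$. Then $E-\Delta=-(\tilde r(\lambda)-\tilde r(0))/\lambda$. By Cauchy's estimate this is $O(\eta^2/(\alpha+|\lambda|))$ for $\Real\lambda\ge-\alpha/4$, as claimed. The same bounds hold for $\partial_\nu\mathcal B$, and hence for $\partial_\nu\tilde r$.

To find $E(0)$, differentiate (\ref{tw}) in $v$. Using $\partial_vT_0=T_0^2\partial_x$ and $\partial_\lambda T_\lambda=-T_\lambda^2$, we obtain
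\[
\mathcal N(0)\,\partial_vA=S'(v)A'+\mathcal N'(0)A' .
\]
Let $e^*=\chi+O(\eta)$ be the adjoint null vector with $\langle e^*,A_0'\rangle=1$. The vector $e(0)$ is a multiple of $A'$. Hence $m'(0)=\langle e^*,\mathcal N'(0)e(0)\rangle=-S'\langle e^*,e(0)\rangle$, and $\langle e^*,e(0)\rangle=1+O(\eta)$.
\end{proof}

\subsection{The shape of the kernel}

Put $y=kx$. A shift of the integration variable in the definition of $\varrho$ gives $\varrho\propto e^{ay}g(y)$, with the even function
\[
g(y)=\int\frac{e^{-a\xi}\,d\xi}{(\cosh\xi+\cosh y)^2}\ \propto\ \frac1{\sinh y}\,\frac d{dy}\,\frac{\sinh ay}{a\sinh y}.
\]
The last expression shows that $g''+4Zg'+(4-a^2)g=0$, where $Z=\coth y$. The odd function $P=-g'/g$ therefore solves
\begin{equation}
P'=P^2-4ZP+4-a^2 .\label{ric}
\end{equation}

\begin{lemma}
For $y>0$ we have $0<P<2$, $P'>0$ and $P''<0$. If $0<a\le\frac12$, then also $P'>a(2a-P)$.
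\end{lemma}

\begin{proof}
The bounds on $P$ follow from the integral for $g$. Near zero, (\ref{ric}) gives $P=py+\frac17p(p-\frac43)y^3+\dots$ with $p=(4-a^2)/5$. All the inequalities thus hold for small $y$. Differentiating (\ref{ric}),
\begin{equation}
P''=4(Z^2-1)P-(4Z-2P)P' .\label{P2}
\end{equation}
At a first zero of $P'$ this would be positive, which is impossible. So $P'>0$.

At a zero of $P''$, a further differentiation and (\ref{P2}) give
\[
P'''=2P'^2+8(Z^2-1)(P'-ZP)=\frac{4P'}{2Z-P}\,\big(3Z^2P-ZP^2+P-4Z\big).
\]
Insert $P'\le P^2-4ZP+4$ into $P''=0$. This shows that the last bracket is at most $-\frac12P(2Z-P)^2<0$. Hence $P''$ has no first zero.

At a first zero of $P'-a(2a-P)$ we would have $P<1$ and $P'\le(1-P)/2$. By (\ref{ric}), $4ZP-4P'\ge P^2+\frac52P+\frac54$. Then (\ref{P2}) and $Z>1$ give
\[
P''+aP'>Z(4ZP-4P')-4P>P^2-\tfrac32P+\tfrac54>0,
\]
which is again impossible.
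\end{proof}

\begin{lemma}
\begin{itemize}
\item[(a)] If $a\nu\le0$, then $K$ does not change sign.
\item[(b)] If $a<0$ and $\nu<0$, then $K(0)<0$ and $K$ changes sign at most once.
\item[(c)] If $0<a\le\frac12$ and $\nu>0$, then $K(0)>0$. There is $\tau_1\le\infty$ such that $K$ is nonincreasing before $\tau_1$ and nondecreasing after it.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~3, $\varrho$ is log-concave, and hence so is $\varrho_\tau$. For $x>0$, $\varrho(x)-\varrho(-x)$ has the sign of $a$. Therefore $\varrho_\tau'(0)$ has the sign of $a$, and so does $K(0)=\varrho'(0)$. This proves (a).

For the other cases put $n=\nu/(2k\delta_0)$, $M=R_0/(2k\delta_0)>|n|$ and $\theta=n+a$. Expanding the square in $H_\tau(\nu\tau-x)$ and folding the integral at $x=0$ gives, up to a positive constant,
\[
K(\tau)=\int_0^\infty j(kx)\,p_\tau(x)\,dx,\qquad j(y)=g(y)\,\frac{a\cosh\theta y-P\sinh\theta y}{\cosh My}.
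\]
Here $p_\tau(x)=2\cosh(Mkx)\,e^{-R_0^2\tau/4\delta_0}H_\tau(x)$. Each $p_\tau$ is a probability density on $x>0$, and the kernel is totally positive in $(\tau,x)$. In case (b), $P\tanh|\theta|y$ is increasing, so $j$ changes sign at most once. Now (T1) proves (b).

In case (c) we show that $j$ first decreases and then increases. Write $T=\tanh\theta y$ and $d=a-PT$, which is decreasing. Where $d\ge0$, we use $M\tanh My\ge n\tanh ny$ to see that $j'$ is at most a positive multiple of
\[
d\,(\theta T-n\tanh ny-P)-P'T-\theta P(1-T^2).
\]
Since $\partial_r(r\tanh ry)\le2\tanh ry$, we have $\theta T-n\tanh ny\le2aT$. The displayed expression is therefore below $T[d(2a-P)-P']$. This is negative by Lemma~3, because $0\le d\le a$.

Where $d<0$ we have $P>a$ and
\[
|j|=\frac{g\,e^{\theta y}(P-a)}{2\cosh My}\,\big(1-e^{-u}\big),\qquad u=2\theta y+\ln\frac{P-a}{P+a}>0 .
\]
Since $P$ is increasing and concave, $u$ is concave and every factor is log-concave. Thus $|j|$ rises from zero and has at most one turning point.

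It follows that, for any constant $j_0$, the signs of $j-j_0$ form a subsequence of $+,-,+$. By (T1), $K-j_0$ never shows the pattern $-,+,-$. This is the assertion of (c).
\end{proof}

\subsection{Location of the eigenvalues}

\begin{lemma}
In cases (a) and (c), suppose that $\Delta(0)\ge0$. Then $\Delta$ has no zero in $\Real\Lambda\ge0$ other than possibly $\Lambda=0$. If $\Delta(0)=0$, then $\Delta'(0)>0$.
\end{lemma}

\begin{proof}
Suppose that $\Delta(i\omega)=0$ with $\omega>0$. Taking real and imaginary parts,
\[
I_1\equiv\int_0^\infty K(1-\cos\omega\tau)\,d\tau=0,\qquad
I_2\equiv\int_0^\infty K(\omega\tau-\sin\omega\tau)\,d\tau=\frac{\omega\Delta(0)}\gamma\ge0 .
\]
If $K$ has one sign, $I_1=0$ forces $K\equiv0$ and $\Delta\equiv1$, a contradiction. Otherwise we are in case (c), with $0<\tau_1<\infty$. Integration by parts gives
\[
\omega I_i=-\int_0^\infty K'(\tau)\,u_i(\omega\tau)\,d\tau,\qquad u_1(y)=y-\sin y,\quad u_2(y)=\frac{y^2}2-1+\cos y .
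\]
The ratio $u_2/u_1$ is strictly increasing on $y>0$, since
\[
u_2'u_1-u_2u_1'=\Big(y\cos\frac y2-2\sin\frac y2\Big)^2 .
\]
Let $\mu$ be its value at $\omega\tau_1$. Then $K'\cdot(u_2-\mu u_1)\ge0$, and this product is not identically zero. Hence $I_2-\mu I_1<0$, again a contradiction.

Now increase the coupling from $0$ to $\gamma$. Initially $\Delta\equiv1$, and $\Delta(0)$ stays positive before the endpoint. Zeros in $\Real\Lambda\ge0$ obey $|\Lambda|\le2\gamma\|K\|_1$, and none can cross the imaginary axis. So there are none in $\Real\Lambda>0$; at the endpoint this follows from Hurwitz's theorem.

If $\Delta(0)=0$, then $\int\tau K\,d\tau<0$. There is then $\tau_0\ge0$ with $K\ge0$ before $\tau_0$ and $K\le0$ after it. Hence $\int\tau^2K\,d\tau<\tau_0\int\tau K\,d\tau\le0$, and $\Delta'(0)=-\frac\gamma2\int\tau^2K\,d\tau>0$.
\end{proof}

\begin{proof}[Proof of Theorem 3]
If $S'<0$, then $E(0)<0$ while $E(+\infty)=1$. This proves (i).

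For (ii), note that $E$ has finitely many zeros in $\Real\lambda\ge-\alpha/4$. It suffices to exclude zeros with $\Real\lambda\ge0$. Suppose that no $\eps_0$ does this. Then there is a sequence of fronts with $\eps\to0$ and $E(0)>0$, and with zeros $\eps\Lambda$ satisfying $\Real\Lambda\ge0$.

These $\Lambda$ are bounded, by (\ref{Delta}) and Lemma~2. The $\nu$ are bounded too, because $|\Delta-1|\le\bar\gamma\int\tau|K|\,d\tau$, which tends to zero as $|\nu|\to\infty$ by dominated convergence. Pass to a subsequence along which $c,\gamma,\nu,\Lambda$ converge. In the limit $a\ge0$ or $\nu\ge0$, so case (a) or (c) applies, and $\Delta(0)\ge0$.

By Lemma~5 the limiting zero is $\Lambda=0$, and $\Delta'(0)>0$. Far along the sequence, $E(\eps\Lambda)$ therefore has exactly one zero in a small fixed disc about the origin, and it increases along the real diameter. That zero is real by conjugation symmetry. It is negative since $E(0)>0$. This is a contradiction.
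\end{proof}

\begin{proof}[Proof of Theorem 4]
Here $a<0$. Consider
\[
\Xi(\nu)=\int_0^\infty K\,d\tau=\int\varrho'(x)G(-x)\,dx .
\]
We have $\Xi(0)<0$, since $\varrho_\tau'(0)<0$. Also $R_0\Xi\to\varrho(0)>0$ as $\nu\to-\infty$. So $\Xi(\nu_H)=0$ for some $\nu_H<0$.

The function $\partial_\nu\ln G(-x)=(x-\nu|x|/R_0)/2\delta_0+\text{const}$ is strictly increasing in $x$, and $\varrho'$ changes sign once, from $+$ to $-$. Hence $\Xi'(\nu_H)<0$. By Lemma~4(b), $K$ changes sign once at $\nu_H$, from $-$ to $+$. Hence $F_0'(\nu_H)=\int\tau K\,d\tau>0$. Near $\nu_H$ we therefore have $S'>1$ for small $\eps$, and by the proof of Theorem~2 these fronts lie on the slow branch.

For large $|\Lambda|$ with $\Real\Lambda\ge-\alpha_0/4$, integration by parts gives
\begin{equation}
\Lambda\Delta=\Lambda+\gamma\,\Xi(\nu)+\frac{\Omega^2}\Lambda-\frac{\gamma K'(0)}{\Lambda^2}+O(\gamma|\Lambda|^{-3}),\qquad\Omega^2=-\gamma\varrho'(0)>0 .\label{large}
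\end{equation}
Put $\Lambda=i\Omega+\zeta$ and $\nu=\nu_H+\xi/\gamma$. As $\gamma\to\infty$,
\[
\Lambda\Delta\ \longrightarrow\ 2\zeta+\Xi'(\nu_H)\,\xi-\frac{K'(0)}{K(0)},
\]
where $K$ is taken at $\nu_H$. The convergence is locally uniform, together with first derivatives in $\zeta$ and $\xi$. The limit has one simple zero, which crosses $\Real\zeta=0$ from left to right at nonzero speed as $\xi$ increases. This crossing persists for large fixed $\gamma$. By Lemma~2 it then persists for $E$ when $\eps$ is small. Its frequency is asymptotic to $\eps\Omega=(\kappa h|\varrho'(0)|)^{1/2}$.

At the crossing, (\ref{large}) gives $|\Delta|\ge\frac12$ for imaginary $\Lambda$ with $|\Lambda|\ge\frac32\Omega$. So no higher multiple of $i\omega_H$ is an eigenvalue. Since $S'>0$, the translation eigenvalue is simple and $s$ may replace $v$ as the parameter. The center-manifold reduction for relative equilibria [Sandstede {\it et al.}, 1997] and Hopf's theorem now give the periodic branch.
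\end{proof}

Theorems 2 and 3 establish the hysteresis for $c\ge c_c-\eps_0$. Above the threshold, a stable slow front and a stable fast front coexist exactly for $S(v_+)<s<S(v_-)$. Since $\partial_cS>0$, both ends of this interval increase with $c$. The same loop is therefore traversed by changing the Rayleigh number at fixed $s$.

The oscillation below $c_c$ has a simple origin. There the front is most sensitive to $C$ at a point displaced from the peak of the source, so that $\varrho'(0)<0$. The slowly relaxing field then acts on the front like a spring of stiffness $\kappa h|\varrho'(0)|$. This displacement vanishes at the Maxwell point, about which the earlier expansions were made.

In conclusion, for weak coupling we have replaced the large-velocity expansion by a law valid at all velocities, counted its solutions, and decided their stability near and above the Maxwell point. Several questions remain open. We have not treated $h$ comparable to $\sqrt{\alpha\delta}$ for slow fronts, nor a complex amplitude, nor the transient that follows a jump between branches. For backward fronts below $c_c$, Lemma~2 reduces stability to the explicit function $\Delta$, but we have not determined the whole stability region or the direction of the Hopf bifurcation.

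\section*{References}
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Barten, W., L\"ucke, M. \& Kamps, M. [1991] {\it Phys. Rev. Lett.} {\bf 66}, 2621.
\item Chirilus-Bruckner, M., Doelman, A., van Heijster, P. \& Rademacher, J. D. M. [2015] {\it J. Nonlinear Sci.} {\bf 25}, 87.
\item Chirilus-Bruckner, M., van Heijster, P., Ikeda, H. \& Rademacher, J. D. M. [2019] {\it J. Nonlinear Sci.} {\bf 29}, 2911.
\item Chirilus-Bruckner, M., van Heijster, P. \& Rademacher, J. D. M. [2024] arXiv:2406.04458.
\item Fife, P. C. \& McLeod, J. B. [1977] {\it Arch. Rational Mech. Anal.} {\bf 65}, 335.
\item Hagberg, A. \& Meron, E. [1994] {\it Nonlinearity} {\bf 7}, 805.
\item Henry, D. [1981] {\it Geometric Theory of Semilinear Parabolic Equations} (Springer).
\item Herrero, H. \& Riecke, H. [1994] ``Front structures in a real Ginzburg-Landau equation coupled to a mean field,'' arXiv:patt-sol/9401006.
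\item Herrero, H. \& Riecke, H. [1995] ``Bound pairs of fronts in a real Ginzburg-Landau equation coupled to a mean field,'' {\it Physica D} {\bf 85}, 79; arXiv:patt-sol/9409001.
\item Karlin, S. [1968] {\it Total Positivity}, Vol.~1 (Stanford University Press).
\item Riecke, H. [1992] {\it Physica D} {\bf 61}, 253.
\item Sandstede, B., Scheel, A. \& Wulff, C. [1997] {\it J. Differential Equations} {\bf 141}, 122.
\item Yu, Y. [2011] ``On normal variance-mean mixtures,'' arXiv:1106.2333.
\end{list}
\end{document}
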